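\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\E}{\mathbb{E}}

\title{Graph Covers and Bethe Lower Bounds for Partition Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Bethe approximation is the estimate of a partition function that underlies the sum-product algorithm. It is known to be a lower bound for permanents, for attractive models, and for certain models built from stable polynomials, but it has been open which models have this property. We settle this question for all families of models specified by a factor graph and a pattern of zeros. The Bethe approximation is a lower bound for every choice of the nonzero weights if and only if the local polytope is integral. Equivalently, the average $M$-cover is dominated, coefficient by coefficient, by $M$ disjoint copies of the model. For every other family, the approximation can be too large by an unbounded factor. As consequences, we extend the permanent inequalities of Schrijver and Gurvits to perfect graphs and normal hypergraphs. A refinement of the proof improves Schrijver's bound for perfect matchings in $d$-regular bipartite graphs on $2n$ vertices by a factor of order $n^{1/6}$, for every $d\ge3$.
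\end{abstract}

\section{Introduction}

Let $Z=\sum_x\prod_\alpha\psi_\alpha(x_\alpha)$ be the partition function of a graphical model with finite alphabets. The sum-product algorithm estimates $Z$ by searching for stationary points of the Bethe free energy \cite{YFW}, whose optimum defines the Bethe partition function $Z_B$. The estimate is exact on trees. On graphs with cycles it may err in either direction. We study the problem of determining when $Z_B\le Z$.

Several sufficient conditions are known. Gurvits \cite{G11} derived the inequality for permanents from a theorem of Schrijver \cite{S98}. Csikv\'ari \cite{C17} and Lelarge \cite{L17} used towers of 2-covers to treat all matchings in bipartite graphs. Sudderth, Wainwright and Willsky \cite{SWW} conjectured the inequality for attractive binary pairwise models, and Ruozzi \cite{R12} proved it for all binary models with log-supermodular factors. Straszak and Vishnoi \cite{SV19} proved it when the variables are the edges of a bipartite graph and the factors are real stable polynomials at its vertices. More recent work refines the Bethe approximation of the permanent \cite{A26,DJ26,HKV,NP26}. Each of these arguments relies on a bipartition, a lattice order, or real stability. None gives a necessary condition.

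The form of our main theorem is modeled on the analysis of Gaussian belief propagation by Ruozzi and Tatikonda \cite{RT}. A local algorithm behaves identically on a model and on its covers, so it can be trusted only if the covers do not offer better solutions than the model itself. For quadratic minimization they turned this principle into an exact characterization: every cover is positive definite precisely when the matrix is walk-summable. We prove the corresponding characterization for counting.

We make two contributions. First, we fix a factor graph and the allowed states of each factor, and let the weights of those states vary. We show that $Z_B\le Z$ for all weights exactly when the local polytope is integral (Theorem \ref{thm:main}). Integrality says that no cover has a better \emph{optimum} per sheet than the base model. The theorem says that this alone prevents the average cover from having a larger \emph{partition function} per sheet. This gives a single proof for permanents, bipartite matchings and attractive binary pairwise models. It also gives bounds for independent sets and colorings in all perfect graphs, and for perfect matchings in normal hypergraphs, to which the conditions above do not apply.

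Second, we sharpen the inequality in the classical case. Schrijver \cite{S98} proved that a $d$-regular bipartite multigraph on $2n$ vertices has at least $\theta_d^{\,n}$ perfect matchings, where $\theta_d=(d-1)^{d-1}/d^{d-2}$. Schrijver and Valiant \cite{SV80} showed that some such multigraphs have only $O(\sqrt n\,\theta_d^{\,n})$. To our knowledge, the best previous improvement valid for all these graphs is by a factor depending only on $d$ \cite{G08}. We gain a factor of order $n^{1/6}$ (Theorem \ref{thm:perm}). Thus the true correction grows polynomially, although we do not determine its exponent.

Both proofs use a maximum principle. We evaluate the Hessians of the true entropy and of the Bethe entropy on a centered random configuration. The two expectations are integers, and a dimension count compares them. The Bethe Hessian has been studied for other purposes by Watanabe and Fukumizu \cite{WF}. We also recall, but have not been able to consult, a 2026 OpenAI preprint that relates entropy to face dimension for the perfect matching polytope of a general graph, so we claim no priority for that device. The passage from entropy to finite covers follows a recursion that Huang, Kashyap and Vontobel \cite{HKV} used for permanents.

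Section \ref{sec:prelim} reviews the Bethe approximation and maximum entropy distributions. Section \ref{sec:covers} introduces covers and states the characterization. Section \ref{sec:count} derives the counting bounds, and Section \ref{sec:conc} lists open problems. The two main theorems are proved in Appendices \ref{ap:main} and \ref{ap:perm}.

\section{Preliminaries}\label{sec:prelim}

Logarithms are natural, $H$ denotes Shannon entropy, $0\log0=0$, and a factor raised to the power zero equals one.

\subsection{The Bethe Approximation}

A factor graph has finitely many variables $i$, each with a finite alphabet $\mathcal X_i$, and finitely many factors $\alpha$, each adjacent to a nonempty set of variables. We write $i\in\alpha$ for adjacency. Variable $i$ is adjacent to $d_i\ge1$ factors.

\begin{definition}
A \textbf{pattern} is a factor graph together with a set of allowed states $R_\alpha\subseteq\prod_{i\in\alpha}\mathcal X_i$ for each factor. A \textbf{configuration} is an assignment $x$ with $x_\alpha\in R_\alpha$ for all $\alpha$. A choice of \textbf{potentials} is a collection of functions $\psi_\alpha:R_\alpha\to(0,\infty)$.
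\end{definition}

Every graphical model with finite alphabets and nonnegative factors arises in this way. With $\Omega$ the set of configurations, its partition function is
\[
Z=\sum_{x\in\Omega}\prod_\alpha\psi_\alpha(x_\alpha).
\]

The \emph{local polytope} $\cL$ consists of the vectors $\mu=(\mu_\alpha)$ in which each $\mu_\alpha$ is a probability distribution on $R_\alpha$, and all factors adjacent to $i$ induce the same marginal $\mu_i$ on $\mathcal X_i$. We assume that $\cL$ is nonempty. Each $x\in\Omega$ gives a point $\delta_x\in\cL$ made of point masses. These are exactly the integer points of $\cL$, and we call $\cL$ \emph{integral} if it is their convex hull.

The Bethe entropy and the Bethe partition function are defined by
\[
H_B(\mu)=\sum_\alpha H(\mu_\alpha)-\sum_i(d_i-1)H(\mu_i),
\qquad
\log Z_B=\max_{\mu\in\cL}\big[\langle\mu,\log\psi\rangle+H_B(\mu)\big].
\]
The function $H_B$ is continuous. We do not assume that it is concave.

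\subsection{Maximum Entropy Distributions}\label{sec:maxent}

Suppose in this subsection that $\cL$ is integral. For $\mu\in\cL$, let $S(\mu)$ be the largest entropy of a random configuration $X$ with $\E\delta_X=\mu$. By Jensen's inequality,
\begin{equation}\label{eq:gibbs}
\log Z\ge\langle\mu,\log\psi\rangle+S(\mu).
\end{equation}
The function $S$ is finite and concave on a polytope, so it is lower semicontinuous there \cite[Theorem 10.2]{Rock}. Hence $S-g$ attains its minimum on $\cL$ for every continuous $g$. Both $S$ and $H_B$ vanish at the vertices.

Fix a point $\mu$ that is not a vertex. Let $F$ be the face containing $\mu$ in its relative interior, $T$ the linear space parallel to $F$, and $k(\mu)=\dim T\ge1$. Every distribution with mean in $F$ is supported on the configurations with $\delta_x\in F$. We use the standard duality for finite exponential families \cite[Chapter 3]{WJ}. The function
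\[
\Lambda(\vartheta)=\log\sum_{x:\,\delta_x\in F}\exp\langle\vartheta,\delta_x-\mu\rangle,\qquad\vartheta\in T,
\]
has a positive definite Hessian, and $\mu+\nabla\Lambda$ is a diffeomorphism from $T$ onto the relative interior of $F$. There $S(\nu)=\min_\vartheta[\Lambda(\vartheta)-\langle\vartheta,\nu-\mu\rangle]$. In particular $S$ is smooth along $F$ near $\mu$, and
\begin{equation}\label{eq:hess}
\nabla^2S(\mu)=-C^{-1}\quad\text{on }T.
\end{equation}
Here $C$ is the covariance of the random vector $\xi=\delta_X-\mu\in T$, where $X$ has the maximum entropy distribution with mean $\mu$.

For a function $g$ that is smooth along $F$ near $\mu$, define
\[
\Delta g(\mu)=\E\big[\nabla^2g(\mu)(\xi,\xi)\big]=\operatorname{tr}\big(C\,\nabla^2g(\mu)\big).
\]
The covariance $C$ depends on the whole model. Nevertheless, $\Delta$ can be evaluated exactly on both entropies.

\begin{lemma}\label{lem:trace}
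Let $s_\alpha$ and $s_i$ be the sizes of the supports of $\mu_\alpha$ and $\mu_i$, and put
\[
t(\mu)=\sum_\alpha(s_\alpha-1)-\sum_i(d_i-1)(s_i-1).
\]
Then $\Delta S(\mu)=-k(\mu)$, $\Delta H_B(\mu)=-t(\mu)$, and $k(\mu)\ge t(\mu)$.
\end{lemma}

\begin{proof}
The first identity follows from \eqref{eq:hess}.

The supports are constant on the relative interior of $F$, so $H_B$ is smooth there. The Hessian of $H(\mu_\alpha)$ in the direction $z$ is $-\sum_a z_\alpha(a)^2/\mu_\alpha(a)$, where $a$ ranges over the support of $\mu_\alpha$. Since $X_\alpha$ has law $\mu_\alpha$, we have $\E\,\xi_\alpha(a)^2=\mu_\alpha(a)(1-\mu_\alpha(a))$. Therefore
\[
\Delta H(\mu_\alpha)=-\sum_a(1-\mu_\alpha(a))=-(s_\alpha-1).
\]
The marginal $\mu_i$ is a linear function of $\mu$, so the same computation gives $\Delta H(\mu_i)=-(s_i-1)$. This proves the second identity.

Finally, consider the vectors $z=(z_\alpha)$ in which each $z_\alpha$ sums to zero and vanishes outside the support of $\mu_\alpha$. They form a space of dimension $\sum_\alpha(s_\alpha-1)$. Such a vector lies in $T$ exactly when, for each $i$, the $d_i$ marginals that it induces on $\mathcal X_i$ agree. Each of these marginals sums to zero and vanishes outside the support of $\mu_i$. Agreement at $i$ therefore imposes at most $(d_i-1)(s_i-1)$ independent equations, and $k(\mu)\ge t(\mu)$.
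\end{proof}

\section{Graph Covers}\label{sec:covers}

Covers give $Z_B$ a combinatorial meaning, and they identify the obstruction to the inequality $Z_B\le Z$.

\begin{definition}
An \textbf{$M$-cover} of a model has $M$ copies of each variable and of each factor. It is specified by a permutation $\pi_{i\alpha}$ of $\{1,\dots,M\}$ for each adjacent pair $i\in\alpha$. The $m$th copy of $\alpha$ is attached to copy $\pi_{i\alpha}(m)$ of $i$, and it has the allowed states and the potential of $\alpha$.
\end{definition}

Let $A_M$ be the average partition function of an $M$-cover when the permutations are independent and uniform, and let $A_0=1$. Vontobel \cite{V13a} proved that $Z_B=\limsup_M A_M^{1/M}$. When every permutation is the identity, the cover consists of $M$ disjoint copies and has partition function $Z^M$.

We regard $A_M$ and $Z^M$ as polynomials in the numbers $\psi_\alpha(a)$. In a configuration of a cover, the frequencies of the states among the copies of each factor form a point $\mu\in\cL$, called its \emph{type}. The weight of the configuration is the monomial $\psi^{M\mu}$. We need the following count from \cite{V13a}.

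\begin{lemma}\label{lem:type}
If $\mu\in\cL$ and $M\mu$ is an integer vector, then the coefficient of $\psi^{M\mu}$ in $A_M$ is the following product of multinomial coefficients:
\[
\prod_\alpha\binom{M}{M\mu_\alpha}\prod_i\binom{M}{M\mu_i}^{1-d_i}.
\]
\end{lemma}

\begin{proof}
Assign states to the copies of all factors and all variables with the prescribed frequencies. There are $\prod_\alpha\binom{M}{M\mu_\alpha}\prod_i\binom{M}{M\mu_i}$ ways to do so. Each permutation $\pi_{i\alpha}$ is consistent with the assignment with probability $\binom{M}{M\mu_i}^{-1}$, independently of the others.
\end{proof}

\subsection{Graph Covers and the Partition Function}

By Lemma \ref{lem:type}, every rational point of $\cL$ is the type of a configuration on some cover. If $\cL$ has a fractional vertex, then suitable potentials make that cover far heavier than the disjoint copies. Our main theorem states that this is the only obstruction.

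\begin{theorem}\label{thm:main}
For any pattern, the following statements are equivalent.
\begin{enumerate}
\item The local polytope $\cL$ is integral.
\item Every $\mu\in\cL$ is the vector of marginals of a distribution on $\Omega$ whose entropy is at least $H_B(\mu)$.
\item For every $M$, each coefficient of $A_M$ is at most the corresponding coefficient of $Z^M$.
\item $Z_B\le Z$ for all potentials.
\item There is a constant $K$ such that $Z_B\le KZ$ for all potentials.
\end{enumerate}
\end{theorem}

\begin{proof}
The main implication is $1\Rightarrow2$. Lemma \ref{lem:trace} gives $\Delta(S-H_B)\le0$ on every face, which forces $S-H_B$ to attain its minimum at a vertex. Appendix \ref{ap:main} contains the full proof.
\end{proof}

The known inequalities for permanents and bipartite matchings follow because the bipartite matching polytopes are integral. For an attractive binary pairwise model, each edge potential equals, up to unary factors, $1+\lambda x_ix_j=\sum_{y\le x_i,\,y\le x_j}\lambda^y$, where $\lambda\ge0$ and $y\in\{0,1\}$. This substitution leaves $Z$ and every $A_M$ unchanged, and the new local polytope is an order polytope, which is integral.

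In the quadratic setting of \cite{RT}, it suffices to examine 2-covers. That is false here. Take two variables with alphabet $\{0,1,2,3\}$ and two factors, requiring $x_2=x_1$ and $x_2=\rho(x_1)$, where $\rho$ is the cycle $(1\,2\,3)$. On every 2-cover the only configuration is zero, so every 2-cover has partition function $Z^2$. Yet uniform marginals on $\{1,2,3\}$ give a fractional vertex of $\cL$.

Integrality is also not inherited by covers, which obstructs an induction along towers of 2-covers as in \cite{C17,L17}. Take three binary variables and require at most one $1$ in each of $\{1,2\}$, $\{2,3\}$ and $\{1,2,3\}$. This pattern is integral. Form a 2-cover by twisting only the edge between variable $2$ and the last factor. The three variables of one sheet remain pairwise exclusive, but the local polytope of the cover allows each of them to have mean $1/2$.

\section{Lower Bounds for Counting Problems}\label{sec:count}

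Theorem \ref{thm:main} converts integrality theorems from polyhedral combinatorics into counting bounds. We give two examples, and then return to the permanent.

\subsection{Perfect Graphs}

Let $G$ be a graph on $n$ vertices and let $\mathcal K$ be its set of maximal cliques. Place a binary variable at each vertex, and for each $K\in\mathcal K$ place a factor that allows at most one $1$. The configurations are the independent sets. Writing $p_i=\mu_i(1)$ and $p(K)=\sum_{i\in K}p_i$, we identify $\cL$ with
\[
\{p\ge0:\ p(K)\le1\text{ for all }K\in\mathcal K\}.
\]
This polytope is integral if and only if $G$ is perfect \cite{Chv,Lov}. Let $Z_G(\lambda)=\sum_I\prod_{i\in I}\lambda_i$, where $I$ ranges over the independent sets.

\begin{corollary}\label{cor:perfect}
A graph $G$ is perfect if and only if, for all $\lambda\in(0,\infty)^n$ and all $p\in\cL$,
\[
Z_G(\lambda)\ \ge\ \prod_i\Big(\frac{\lambda_i}{p_i}\Big)^{p_i}(1-p_i)^{(d_i-1)(1-p_i)}\prod_{K\in\mathcal K}(1-p(K))^{-(1-p(K))},
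\]
where $d_i$ is the number of maximal cliques containing $i$.
\end{corollary}

\begin{proof}
The logarithm of the right side is $\sum_ip_i\log\lambda_i+H_B(p)$. Every choice of potentials for this pattern amounts to a choice of $\lambda$ and a constant factor common to $Z$ and $Z_B$. Apply the equivalence of statements 1 and 4.
\end{proof}

The statement about covers gives a quantitative form of the definition of perfection.

\begin{corollary}\label{cor:color}
If $G$ is perfect and the integer $q$ is at least its clique number, then the number of proper $q$-colorings of $G$ is at least
\[
q^n\prod_{K\in\mathcal K}\frac{q(q-1)\cdots(q-|K|+1)}{q^{|K|}}.
\]
\end{corollary}

\begin{proof}
Take $M=q$ and the type with $p_i=1/q$ for all $i$. Its coefficient in $Z^q$ counts the ordered $q$-tuples of independent sets that contain each vertex exactly once. These are the proper colorings. By Lemma \ref{lem:type}, its coefficient in $A_q$ is $\prod_K\frac{q!}{(q-|K|)!}\prod_iq^{1-d_i}$. Now use $\sum_id_i=\sum_K|K|$ and statement 3.
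\end{proof}

Thus a uniformly random coloring of a perfect graph is at least as likely to be proper as it would be if the maximal cliques were independent. For bipartite graphs this is the bound $q^n(1-1/q)^{|E|}$ of \cite{CL17}. For line graphs of regular bipartite graphs it contains the edge-coloring bound of \cite{S98}.

\subsection{Perfect Matchings in Hypergraphs}

Consider a hypergraph on $n$ vertices whose edges $f$ are nonempty and have weights $w_f>0$. Let $Z$ be the sum, over perfect matchings, of the product of the edge weights. A fractional perfect matching is a vector $p\ge0$ with $\sum_{f\ni v}p_f=1$ for every vertex $v$. The polytope of these vectors is integral for normal hypergraphs, which include the balanced and the unimodular ones \cite{Lov}.

\begin{corollary}\label{cor:hyper}
Suppose that the polytope of fractional perfect matchings is nonempty and integral. Then each of its points $p$ satisfies
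\[
Z\ \ge\ \prod_f\Big(\frac{w_f}{p_f}\Big)^{p_f}(1-p_f)^{(|f|-1)(1-p_f)}.
\]
Moreover, $U-n\le\log Z\le U$, where $U=\max_p\sum_fp_f\big(1+\log(w_f/p_f)\big)$.
\end{corollary}

\begin{proof}
Use a binary variable for each edge, and a factor requiring exactly one $1$ at each vertex. Then $\cL$ is the polytope of fractional perfect matchings, and
\begin{equation}\label{eq:HB}
H_B(p)=\sum_f\big[-p_f\log p_f+(|f|-1)(1-p_f)\log(1-p_f)\big].
\end{equation}
The first claim is statement 4. Since $(1-p_f)\log(1-p_f)\ge-p_f$ and $\sum_f|f|p_f=n$, it implies $\log Z\ge U-n$.

For the upper bound, draw a perfect matching with probability proportional to its weight, and let $p$ be its vector of edge marginals. Then $\log Z$ equals $\sum_fp_f\log w_f$ plus the entropy of the matching. By subadditivity, that entropy is at most $\sum_fp_f(1-\log p_f)$.
\end{proof}

The number $U$ is the value of an explicit concave program. Hence the deterministic $e^{O(n)}$-approximation of the permanent \cite{LSW} extends to every set-partitioning problem with an integral relaxation. Taking $p_f=1/d$ also shows that a $d$-regular, $r$-uniform normal hypergraph has at least $\big(d(1-1/d)^{(d-1)(r-1)}\big)^{n/r}$ perfect matchings. The case $r=2$ is Schrijver's bound.

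\subsection{Perfect Matchings in Bipartite Graphs}

For perfect matchings in a bipartite graph, one of the equations counted in Lemma \ref{lem:trace} is always redundant, so $k\ge t+1$. We can use this spare dimension to add a term to the Bethe entropy.

For a fractional perfect matching $p$, define
\[
W(p)=\sum_v\ \sum_{\{f,g,h\}}p_fp_gp_h.
\]
The outer sum is over the vertices on both sides. The inner sum is over the sets of three distinct edges incident to $v$.

\begin{theorem}\label{thm:perm}
Let $Z$ be the total weight of the perfect matchings of a bipartite multigraph with positive edge weights $w$. Every fractional perfect matching $p$ satisfies
\[
Z\ \ge\ \big(1+W(p)\big)^{1/6}\prod_f\Big(\frac{w_f}{p_f}\Big)^{p_f}(1-p_f)^{1-p_f}.
\]
\end{theorem}

\begin{proof}
We apply the maximum principle to $S-H_B-\frac16\log(1+W)$. The exponent comes from the identity $\Delta W=-6W$. See Appendix \ref{ap:perm}.
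\end{proof}

Without its first factor, this is Gurvits's inequality for the permanent \cite{G11}.

\begin{corollary}\label{cor:reg}
For $d\ge2$, the number of perfect matchings in a $d$-regular bipartite multigraph on $2n$ vertices is at least
\[
\Big(1+\frac{(d-1)(d-2)}{3d^2}\,n\Big)^{1/6}\Big(\frac{(d-1)^{d-1}}{d^{d-2}}\Big)^n.
\]
\end{corollary}

\begin{proof}
Take $w_f=1$ and $p_f=1/d$. There are $dn$ edges, and $W(p)=2n\binom d3d^{-3}$.
\end{proof}

Schrijver and Valiant \cite{SV80} showed that some such multigraph has at most $d^{2n}/\binom{dn}{n}=O(\sqrt n\,\theta_d^{\,n})$ perfect matchings. For $d\ge3$, the minimum is therefore $n^{\Theta(1)}\theta_d^{\,n}$. No such gain is possible for $d=2$, since a single cycle has two perfect matchings.

\section{Conclusions and Future Research}\label{sec:conc}

For a fixed pattern, the Bethe approximation is always a lower bound exactly when the linear programming relaxation over the local polytope is always exact. We close with the questions that our argument leaves open.

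\subsection{Individual Covers}

Theorem \ref{thm:main} controls the average cover. Vontobel \cite{V13b} conjectured that, for permanents, every $M$-cover has partition function at most $Z^M$. Watanabe conjectured a coefficientwise version for independent sets in bipartite graphs; see \cite{W26} for its current status. We prove neither conjecture.

\subsection{Restricted Potentials}

We allow all positive potentials on a pattern. A family defined by inequalities among the potentials can satisfy $Z_B\le Z$ even though its pattern is not integral. Attractive pairwise models reduce to an integral pattern through auxiliary variables. We do not know whether the higher-order classes of \cite{R12,SV19} admit a similar explanation.

\subsection{The Polynomial Correction}

For fixed $d\ge3$, the correction to Schrijver's bound lies between the orders $n^{1/6}$ and $n^{1/2}$. Our proof uses one redundant equation on each face, although there is one for every connected component of the fractional edges. Using the others may improve the exponent.

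\appendix

\section{Proof of Theorem \ref{thm:main}}\label{ap:main}

We prove $1\Rightarrow2\Rightarrow3\Rightarrow1$ and $2\Rightarrow4\Rightarrow5\Rightarrow1$.

\begin{itemize}
\item $(1\Rightarrow2)$ Let $g(\mu)=\sum_{\alpha,a}\mu_\alpha(a)(1-\mu_\alpha(a))$, and fix $\epsilon>0$. By Section \ref{sec:maxent}, the function $D=S-H_B+\epsilon g$ attains its minimum on $\cL$ at some point $\mu$.

Suppose that $\mu$ is not a vertex. The Hessian of $D$ along the face containing $\mu$ in its relative interior is then positive semidefinite, so $\Delta D(\mu)\ge0$. But Lemma \ref{lem:trace} gives
\[
\Delta D(\mu)=-k(\mu)+t(\mu)-2\epsilon\,\E\|\xi\|^2<0.
\]
Hence $\mu$ is a vertex. By integrality, $S$, $H_B$ and $g$ all vanish there, so $D\ge0$ on $\cL$. Letting $\epsilon\to0$ gives $S\ge H_B$.

\item $(2\Rightarrow3)$ It suffices to show that $A_M\le Z\cdot A_{M-1}$ coefficientwise for every $M\ge1$. Write $[\nu]A$ for the coefficient of $\psi^\nu$ in $A$. Let $\mu\in\cL$ be such that $M\mu$ is an integer vector, and let $P$ be a distribution given by statement 2.

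If $P(x)>0$, then $\mu_\alpha(x_\alpha)\ge1/M$ for every $\alpha$. Thus $M\mu-\delta_x$ is a nonnegative integer vector, and it is $M-1$ times a point of $\cL$. Lemma \ref{lem:type} gives
\[
\frac{[M\mu-\delta_x]A_{M-1}}{[M\mu]A_M}=b(x),
\qquad\text{where}\quad
b(x)=\prod_\alpha\mu_\alpha(x_\alpha)\prod_i\mu_i(x_i)^{1-d_i}.
\]
Since $P$ has marginals $\mu$, we have $\E_P\log b=-H_B(\mu)$. By Jensen's inequality,
\[
\sum_{x:\,P(x)>0}b(x)=\E_P\frac{b(X)}{P(X)}\ge\exp\big(H(P)-H_B(\mu)\big)\ge1.
\]
It follows that
\[
[M\mu]A_M\le\sum_{x:\,P(x)>0}[M\mu-\delta_x]A_{M-1}\le[M\mu](Z\cdot A_{M-1}).
\]

\item $(3\Rightarrow1)$ Each vertex $\mu$ of $\cL$ is rational, so $M\mu$ is an integer vector for some $M$. Its coefficient in $A_M$ is positive by Lemma \ref{lem:type}, and hence so is its coefficient in $Z^M$. Thus $\mu$ is an average of $M$ points of the form $\delta_x$.

\item $(2\Rightarrow4)$ Statement 2 implies that $\cL$ is integral and that $S\ge H_B$. Apply \eqref{eq:gibbs} and maximize over $\mu$.

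\item $(4\Rightarrow5)$ Take $K=1$.

\item $(5\Rightarrow1)$ Since $Z_B>0$, statement 5 implies that $\Omega$ is nonempty. Suppose that some $\mu\in\cL$ lies outside the convex hull of the points $\delta_x$. Choose a vector $\vartheta$ with $\langle\vartheta,\mu\rangle\ge1+\langle\vartheta,\delta_x\rangle$ for all $x\in\Omega$. The potentials $\psi_\alpha(a)=\exp(\beta\vartheta_\alpha(a))$, with $\beta>0$, satisfy
\[
\log Z_B-\log Z\ge\beta+H_B(\mu)-\log|\Omega|.
\]
The right side is unbounded as $\beta\to\infty$, a contradiction.
\end{itemize}

\section{Proof of Theorem \ref{thm:perm}}\label{ap:perm}

We first bound the derivatives of $W$ at a single vertex. Let $e_j$ denote the $j$th elementary symmetric polynomial. The first inequality below is Vontobel's concavity lemma for the Bethe permanent \cite{V13b}; we reprove it along the way.

\begin{lemma}\label{lem:local}
Let $m\ge2$, let $p_1,\dots,p_m>0$ sum to one, and let $z_1,\dots,z_m$ sum to zero. Put $b=\sum_iz_i^2\big(\frac1{p_i}-\frac1{1-p_i}\big)$. Then
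\[
b\ge0,\qquad\nabla^2e_3(p)(z,z)\le b,\qquad\langle\nabla e_3(p),z\rangle^2\le2e_3(p)\,b.
\]
\end{lemma}

\begin{proof}
Write $z_i=p_ia_i$, so that $\sum_ip_ia_i=0$, and let $V=\sum_ip_ia_i^2$. Define
\begin{align*}
U&=\sum_{i<j<l}p_ip_jp_l\big[(a_i-a_j)^2+(a_i-a_l)^2+(a_j-a_l)^2\big],\\
Q&=\sum_{i<j<l}p_ip_jp_l\big[a_i^2+a_j^2+a_l^2\big].
\end{align*}
We claim that $Q\le U\le b$. For each $i$,
\[
\sum_{\substack{j<l\\ j,l\ne i}}p_jp_l(a_j-a_l)^2=(1-p_i)(V-p_ia_i^2)-p_i^2a_i^2.
\]
Multiply by $p_i/(1-p_i)$ and sum over $i$. The right side becomes $V-\sum_ip_i^2a_i^2/(1-p_i)=b$. The left side is at least $U$, because $1/(1-p_i)\ge1$. Hence $b\ge U\ge0$.

Next, let $p_{-i}$ be $p$ with its $i$th entry removed, so that $Q=\sum_ip_ia_i^2e_2(p_{-i})$. Since $a_i=\sum_jp_j(a_i-a_j)$, Jensen's inequality gives $a_i^2\le\sum_jp_j(a_i-a_j)^2$. Writing $r_{ij}=1-p_i-p_j$ for $i\ne j$, we also have
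\[
e_2(p_{-i})+e_2(p_{-j})\le(p_i+p_j)r_{ij}+r_{ij}^2=r_{ij}.
\]
Therefore $Q\le\sum_{i<j}p_ip_jr_{ij}(a_i-a_j)^2=U$, which proves the claim.

Direct differentiation now gives
\[
\nabla^2e_3(p)(z,z)=2\sum_{i<j<l}p_ip_jp_l(a_ia_j+a_ia_l+a_ja_l)=2Q-U\le b.
\]
Similarly, $\langle\nabla e_3(p),z\rangle=\sum_{i<j<l}p_ip_jp_l(a_i+a_j+a_l)$. By the Cauchy--Schwarz inequality, its square is at most $e_3(p)(3Q-U)\le2e_3(p)\,b$.
\end{proof}

We now prove the theorem, using the pattern of Corollary \ref{cor:hyper}. Its local polytope is the bipartite perfect matching polytope, which is integral. By \eqref{eq:gibbs} and \eqref{eq:HB}, it suffices to show that
\[
D=S-H_B-\tfrac16\log(1+W)
\]
is nonnegative on $\cL$. This function attains its minimum and vanishes at the vertices of $\cL$. Suppose, for a contradiction, that the minimum is attained at a point $p$ that is not a vertex. Let $T$, $k$, $C$ and $\xi$ be as in Section \ref{sec:maxent}, written in edge coordinates, and let $W=W(p)$.

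Let $E'$ be the set of edges with $0<p_f<1$, and let $V'$ be the set of their endpoints. Then $T$ consists of the vectors supported on $E'$ that sum to zero at each vertex of $V'$. The equations for the left vertices and those for the right vertices have the same sum, so
\begin{equation}\label{eq:dim}
k\ge|E'|-|V'|+1.
\end{equation}
Define three quadratic forms on $T$:
\begin{align*}
B(z)&=-\nabla^2H_B(z,z)=\sum_{f\in E'}z_f^2\Big(\frac1{p_f}-\frac1{1-p_f}\Big),\\
N(z)&=B(z)-\frac{\nabla^2W(z,z)}{6(1+W)},\qquad\qquad
R(z)=\frac{\langle\nabla W,z\rangle^2}{6(1+W)^2}.
\end{align*}
The Hessian of $D$ on $T$ is positive semidefinite. By \eqref{eq:hess}, this says that
\begin{equation}\label{eq:second}
N+R\succeq C^{-1}.
\end{equation}
We derive two incompatible bounds on $\E N(\xi)=\operatorname{tr}(CN)$.

\begin{enumerate}
\item \emph{Upper bound.} We have $\E\xi_f^2=p_f(1-p_f)$ and $\sum_{f\in E'}2p_f=|V'|$. Hence, by \eqref{eq:dim},
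\[
\E B(\xi)=\sum_{f\in E'}(1-2p_f)=|E'|-|V'|\le k-1.
\]
Distinct edges $f,g$ at a common vertex never occur together, so $\E\xi_f\xi_g=-p_fp_g$. Each monomial of $W$ therefore satisfies $\Delta(p_fp_gp_h)=-6p_fp_gp_h$, and $\Delta W=-6W$. It follows that
\begin{equation}\label{eq:upper}
\operatorname{tr}(CN)\le k-1+\frac W{1+W}=k-\frac1{1+W}.
\end{equation}

\item \emph{Lower bound.} Fix $z\in T$. Apply Lemma \ref{lem:local} to the edges of $E'$ at each $v\in V'$, and call the resulting quantity $b_v$. Vertices outside $V'$ contribute nothing to $W$ on this face. Each edge has two endpoints, so $\sum_vb_v=2B(z)$. Summing over $v$, with the Cauchy--Schwarz inequality for the gradient, gives
\[
B(z)\ge0,\qquad\nabla^2W(z,z)\le2B(z),\qquad\langle\nabla W,z\rangle^2\le4W\,B(z).
\]
The first two inequalities imply $N\succeq\frac23B$. The third then implies $R\preceq\gamma N$, where $\gamma=W/(1+W)^2$.

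Consider the $k$ eigenvalues of $C^{1/2}NC^{1/2}$. The form $R$ has rank at most one, so \eqref{eq:second} and the Courant--Fischer theorem show that at least $k-1$ of them are at least $1$. Also, \eqref{eq:second} gives $(1+\gamma)N\succeq C^{-1}$, so the remaining eigenvalue is at least $1/(1+\gamma)\ge1-\gamma$. Therefore
\[
\operatorname{tr}(CN)\ge k-\frac W{(1+W)^2}>k-\frac1{1+W}.
\]
\end{enumerate}

This contradicts \eqref{eq:upper}. The minimum of $D$ is therefore attained at a vertex, and $D\ge0$ on $\cL$. \qed

\end{document}
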